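\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,a4wide,hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\FM}{\mathsf{FM}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\ch}{\mathsf{ch}}
\DeclareMathOperator{\td}{\mathsf{td}}
\DeclareMathOperator{\rk}{\mathsf{rk}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\sym}{\mathfrak S}
\newcommand{\reg}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
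\newcommand{\cU}{\mathcal U}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Degree Filtrations on Derived Categories of Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a smooth projective fine moduli space of stable objects with no $\Ext^{\ge 2}$ between them, and assume $b_1(M)=0$. Moduli of sheaves of any rank on del Pezzo surfaces and moduli of quiver representations are examples. We prove that, for every $n$, the $n$-fold tensor products of tautological complexes generate an admissible subcategory of $\D(M)$, and that it is also a component of the $n$-th symmetric power of the ambient category. Its orthogonal complement is dual to the subcategory of complementary degree. These subcategories categorify the cohomology ring of the moduli stack, and the decompositions categorify Poincar\'e duality. As applications, we embed derived categories of Hilbert schemes of points into those of moduli spaces of sheaves, and we obtain integral ring isomorphisms $K_0(M)\cong \Ho^*(M,\IZ)$.
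\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a fine moduli space is often generated by the Chern classes of its universal family. It is graded by degree, and Poincar\'e duality matches complementary degrees. In this paper, we show that for a large class of moduli spaces the derived category has the same structure, with Poincar\'e duality taking the form of a semi-orthogonal decomposition.

Our starting point is a theorem of Krug \cite{Kru}, which embeds the derived category of such a moduli space into high symmetric powers of the ambient category. In \cite[Sect.\ 5.6]{Kru}, he suggests using these embeddings to decompose the derived category of the moduli space itself. We obtain decompositions from the same functors, but in the range where they are not fully faithful.

To state the results, let $M$ and $X$ be smooth complex projective varieties with $d:=\dim M\ge 1$. Let $\cU\in \D(M\times X)$ be an object whose derived fibres $\cU_t\in \D(X)$ satisfy
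\begin{equation}\label{eq:cond}
 \Hom^*(\cU_s,\cU_t)\cong \begin{cases}
 \IC[0]\oplus \IC^{d}[-1]&\text{if $s=t$,} \\
 \IC^{d-1}[-1]&\text{if $s\neq t$.}
 \end{cases}
\end{equation}
The $n$-fold box product of $\cU$ over $M$ is an object $\cU^{\lhd n}\in \D_{\sym_n}(M\times X^n)$. It is the kernel of two Fourier--Mukai transforms
\[
 I_n\colon \D(M)\to \D_{\sym_n}(X^n)\quad,\quad T_n\colon \D_{\sym_n}(X^n)\to \D(M)\,.
\]
By \cite[Thm.\ 1.1]{Kru}, condition \eqref{eq:cond} implies that $I_n$ is fully faithful for all $n\ge d$.

We call $T(F):=T_1(F)=\pr_{M*}(\cU\otimes \pr_X^*F)$ the \emph{tautological complex} of $F\in \D(X)$. The \emph{tautological category of degree $n$} is the thick subcategory
\[
 \cT_n:=\bigl\langle\, T(F_1)\otimes\dots\otimes T(F_n)\ \big|\ F_1,\dots,F_n\in \D(X)\,\bigr\rangle\subset \D(M)\,.
\]
In particular, $\cT_0=\langle \reg_M\rangle$ and $\cT_m\otimes \cT_n\subset \cT_{m+n}$. We set $\cT_n=0$ for $n<0$.

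\begin{theorem}\label{thm:main}
Assume \eqref{eq:cond} and $\Ho^1(M,\reg_M)=0$. Then $\reg_M$ is exceptional, and there is a line bundle $L$ on $M$ such that the following holds for every $n\ge 0$.
\begin{enumerate}
\item There is a semi-orthogonal decomposition
\[
 \D(M)=\bigl\langle\, L\otimes \cT_{d-1-n}\,,\ \cT_n^\vee\,\bigr\rangle\,.
\]
\item The functor $I_n$ is zero on the first component and fully faithful on the second.
\item There is a semi-orthogonal decomposition $\D_{\sym_n}(X^n)=\langle \ker T_n,\cS_n\rangle$ such that $T_n$ restricts to an equivalence $\cS_n\cong\cT_n$.
\end{enumerate}
\end{theorem}

For $n\ge d$ this is Krug's theorem. For $0\le n<d$, both components in (i) are non-zero. The hypothesis on $\Ho^1(\reg_M)$ cannot be weakened, because (ii) for $n=0$ already forces $\reg_M$ to be exceptional.

The next result determines the size of the components. For $\cC\subset \D(M)$, let $\K(\cC)\subset \Ho^*(M,\IQ)$ be the span of the Chern characters of the objects of $\cC$. We grade $\Ho^{2*}(M)[z]$ by placing $\Ho^{2j}(M)$ in degree $j$ and $z$ in degree $1$. This is the even cohomology of the moduli stack $M\times B\mathbb G_m$.

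\begin{theorem}\label{thm:ring}
Under the assumptions of Theorem \ref{thm:main}, the following holds.
\begin{enumerate}
\item All of $\Ho^*(M,\IQ)$ is spanned by algebraic classes.
\item There is an isomorphism of graded rings
\[
 \bigoplus_{n\ge0}\K(\cT_n)\cong \Ho^*(M,\IQ)[z]\quad\text{with}\quad [\wedge^kF]\mapsto \sum_{i=0}^k\binom{\rk F-i}{k-i}c_i(F)\,z^{k-i}\quad\text{for $F\in \cT_1$.}
\]
In particular, $\dim\K(\cT_n)=b_0(M)+b_2(M)+\dots+b_{2n}(M)$.
\item If $\D(X)$ has a full exceptional collection, this restricts to an isomorphism $\bigoplus_n K_0(\cT_n)\cong \Ho^*(M,\IZ)[z]$, and there is a ring isomorphism $K_0(M)\cong \Ho^*(M,\IZ)$.
\end{enumerate}
\end{theorem}

The assumptions hold in the following cases; see Section \ref{sect:examples}.
\begin{itemize}
\item Fine projective moduli spaces of stable sheaves of any rank on a del Pezzo surface, including one-dimensional sheaves.
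\item Smooth projective fine moduli spaces of stable sheaves of odd rank on an Enriques surface.
\item Hilbert schemes of points on any surface with $p_g=q=0$.
\item Fine projective moduli spaces of stable representations of acyclic quivers.
\end{itemize}

By Theorem \ref{thm:main}, the category $\cT_n$ is a common component of $\D(M)$ and $\D_{\sym_n}(X^n)$. For large $n$, it is all of $\D(M)$. When $M$ is large compared with $n$, it can instead be all of $\D_{\sym_n}(X^n)$, and Krug's embedding changes direction.

\begin{theorem}\label{thm:hilb}
Let $X$ be a surface with $p_g=q=0$, let $M$ be a moduli space of stable sheaves on $X$ whose universal family satisfies \eqref{eq:cond}, and let $n\ge 1$. Assume one of the following.
\begin{enumerate}
\item For some vector bundle $E_0\ne0$ and some $m\ge 2n^3$, all subsheaves of $E_0$ of colength $m$ belong to $M$.
\item For some very ample divisor $H$ and some $k>2n^2$, the space $M$ parametrises all stable one-dimensional sheaves with determinant $\reg_X(kH)$ and a given Euler characteristic.
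\end{enumerate}
Then $T_n\colon \D(X^{[n]})\cong \D_{\sym_n}(X^n)\to \D(M)$ is fully faithful.
\end{theorem}

Here, the first equivalence is the derived McKay correspondence \cite{BKR}, \cite{Hai}. If $E_0$ is slope stable, then so are its subsheaves of finite colength. Hence, (i) is a condition of the form $c_2\gg0$.

Let us describe the closest earlier work. The presentation of the diagonal of $M$ as a degeneracy locus was used in cohomology by Ellingsrud--Str\o mme \cite{ES}, Beauville \cite{Bea}, King--Walter \cite{KW}, and Markman \cite{Mar}. The complexes which we attach to it are the classical ones of Eagon--Northcott type \cite[App.\ A2.6]{Eis}. The new step is Lemma \ref{lem:vanish}, which shows that the two halves of each of these complexes are semi-orthogonal. It requires neither wall-crossing nor positivity of $\omega_M^{-1}$. Embeddings by $T_1$ were found by Krug--Sosna \cite{KS} for Hilbert schemes, which is the case $n=1$, $E_0=\reg_X$ of Theorem \ref{thm:hilb}, and in \cite{BBFR} for many quiver moduli. Reede \cite{Ree} showed that $T_1$ need not be fully faithful for moduli of sheaves on $\IP^2$. For the stack of all representations of a quiver, a categorification of cohomology by polynomial functors of the tautological bundles was recently given in \cite{CoHA}. Theorem \ref{thm:ring} is a counterpart for projective moduli spaces. Integral isomorphisms between Grothendieck rings and Chow rings are known for wonderful varieties \cite{LLPP}.

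One case of \cite{Kru} is not covered, namely bundles on a curve of positive genus. There $\Ho^1(\reg_M)\neq0$, and the conclusion of Theorem \ref{thm:main} is false. In particular, we do not settle the expected decomposition into symmetric powers of the curve in higher rank; see \cite{TT}, \cite{Tev} for rank two and \cite{Xu} for partial decompositions.

The paper is structured as follows. Section \ref{sect:prelim} collects formal properties of $I_n$ and $T_n$, and Section \ref{sect:main} contains the proof of Theorem \ref{thm:main}. We go through the examples in Section \ref{sect:examples} and prove Theorem \ref{thm:hilb} in Section \ref{sect:surfaces}. The proof of Theorem \ref{thm:ring} is given in Section \ref{sect:ring}. There we also deduce that the tautological relations of $M$ are preserved by the Virasoro operators.

\section{Preliminaries}\label{sect:prelim}

\subsection{General Conventions}

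Varieties are connected, $\D(Y)$ is the bounded derived category of coherent sheaves on $Y$, and all functors and duals are derived. Symmetric and exterior powers of complexes are taken in the graded sense. Fourier--Mukai transforms with kernel on $M\times M$ go from the first factor to the second. Condition \eqref{eq:cond} is assumed throughout.

In a semi-orthogonal decomposition $\D(M)=\langle\cB,\cN\rangle$, we have $\Hom(\cN,\cB)=0$. Both components are admissible, and Serre duality gives a second decomposition
\begin{equation}\label{eq:rotate}
 \D(M)=\langle \cN,\omega_M^{-1}\otimes \cB\rangle\,;
\end{equation}
see \cite{BK}. We also use the following fact \cite[Lem.\ A1.1.1]{Joh}: if a functor $I$ has a right adjoint $I^R$ and there is any isomorphism of functors $I^RI\cong\id$, then the unit of adjunction is an isomorphism, so $I$ is fully faithful.

\subsection{Tautological Categories}

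The two transforms of the introduction are
\[
 I_n(F)=\pr_{X^n*}(\cU^{\lhd n}\otimes \pr_M^*F)\quad,\quad T_n(G)=\bigl(\pr_{M*}(\cU^{\lhd n}\otimes \pr_{X^n}^*G)\bigr)^{\sym_n}\,.
\]
For $n=0$, we have $I_0=\Ho^*(M,-)$. The projection formula gives
\[
 \Ho^*\bigl(M,F\otimes T_n(G)\bigr)\cong \Ho^*\bigl(X^n,I_n(F)\otimes G\bigr)^{\sym_n}\,.
\]
Hence, the left adjoint of $I_n$ is
\begin{equation}\label{eq:left}
 I_n^L(G)\cong T_n(G^\vee)^\vee\,.
\end{equation}
The right adjoint $I_n^R$ is obtained from $I_n^L$ by conjugation with the Serre functors.

\begin{lemma}\label{lem:ker}
The category $\cT_n$ is the thick closure of the image of $T_n$. The functor $I_n^L$ takes values in $\cT_n^\vee$, and $I_n^R$ takes values in $\omega_M\otimes\cT_n^\vee$. Furthermore,
\[
 \ker I_n=\bigl\{F\mid \Ho^*(F\otimes F')=0\text{ for all }F'\in\cT_n\bigr\}={}^\perp(\omega_M\otimes \cT_n^\vee)\,.
\]
\end{lemma}

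\begin{proof}
Every object of $\D_{\sym_n}(X^n)$ is a direct summand of one induced from $\D(X^n)$. The latter category is the thick closure of the box products; see \cite[Sect.\ 3.4]{BvdB}. Since
\[
 T_n\bigl(\Ind(F_1\boxtimes\dots\boxtimes F_n)\bigr)\cong T(F_1)\otimes\dots\otimes T(F_n)\,,
\]
the first assertion follows. The others follow from \eqref{eq:left} and Serre duality.
\end{proof}

\subsection{The Hom Complex}

Let $\cU_{(1)}$ and $\cU_{(2)}$ be the two pull-backs of $\cU$ to $M\times M\times X$, and set
\[
 \cA:=\pr_{M\times M*}\bigl(\cU_{(1)}\otimes \cU_{(2)}^\vee\bigr)\in\D(M\times M)\,.
\]
Its derived fibre at $(s,t)$ is $\Hom^*(\cU_t,\cU_s)$.

\begin{lemma}\label{lem:kernels}
\begin{enumerate}
\item The functor $I_n^RI_n$ has the Fourier--Mukai kernel $S^n\cA\otimes\pr_2^*\omega_M[d]$.
\item The functor $\FM_{S^n(\cA^\vee)}$ factors through $T_n$, hence takes values in $\cT_n$.
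\end{enumerate}
\end{lemma}

\begin{proof}
For every object $\cE$ on $M\times M\times X$, the relative K\"unneth formula identifies the $\sym_n$-invariants of $\pr_{M\times M*}(\cE^{\lhd n})$ with $S^n(\pr_{M\times M*}\cE)$. This gives (i), because $I_n^R$ has the kernel $(\cU^\vee)^{\lhd n}\otimes\pr_M^*\omega_M[d]$. By Grothendieck duality,
\begin{equation}\label{eq:Adual}
 \cA^\vee\cong \pr_{M\times M*}\bigl(\cU_{(1)}^\vee\otimes\omega_X[\dim X]\otimes \cU_{(2)}\bigr)\,.
\end{equation}
So $\FM_{S^n(\cA^\vee)}$ is the transform with kernel $(\cU^\vee\otimes\omega_X[\dim X])^{\lhd n}$ followed by $T_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

\subsection{Decompositions of the Diagonal}

The following holds without an assumption on $\Ho^1(\reg_M)$.

\begin{prop}\label{prop:EN}
The restriction of $\det\cA^\vee$ to the diagonal $\Delta\subset M\times M$ is $\omega_M^{-1}$. For every $n\ge0$, there is an exact triangle
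\begin{equation}\label{eq:EN}
 \det\cA^\vee\otimes S^{d-1-n}(\cA^\vee)\to \Delta_*\omega_M^{-1}\to S^n\cA[d]\to\,,
\end{equation}
where negative symmetric powers are zero. For $n=d-1$, the first map is the restriction to $\Delta$. Furthermore, $[\Delta]=c_d(-\cA)$ in $\Ho^{2d}(M\times M,\IZ)$.
\end{prop}

\begin{proof}
By \eqref{eq:cond}, we can represent $\cA$ by a complex of vector bundles $A^0\to A^1$ of ranks $a$ and $b=a+d-1$. Let $\pi\colon P\to M\times M$ be the bundle of lines in $A^0$. The differential defines a section of $\pi^*A^1(1)$. Let $Z\subset P$ be its zero scheme. The scheme-theoretic fibre of $Z$ over $(s,t)$ is the space of lines in $\Hom(\cU_t,\cU_s)$, which is a reduced point for $s=t$ and empty otherwise. Hence, $\pi$ embeds $Z$ as a closed subscheme with support $\Delta$. As $\dim P-d=b$, the section is regular. So the Koszul complex $\cK$, with $\wedge^jA^{1\vee}(-j)$ in degree $-j$, resolves $\reg_Z$.

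Write $\cK_{\le l}\subset \cK$ for the subcomplex of the terms with $j\le l$. We have $\pi_*\reg(k)=S^kA^{0\vee}$ for $k\ge0$ and $\pi_*\reg(k)=0$ for $-a<k<0$. Therefore,
\begin{equation}\label{eq:trunc}
 \pi_*\bigl(\cK_{\le l}(k)\bigr)\cong\bigl[\wedge^kA^{1\vee}\to\dots\to A^{1\vee}\otimes S^{k-1}A^{0\vee}\to S^kA^{0\vee}\bigr]=S^k(\cA^\vee)
\end{equation}
for $0\le k\le l\le k+a-1$.

Set $m=d-1-n$ and $N_n=\pi^*\det\cA^\vee\otimes\reg(m)$, and consider the exact sequence
\begin{equation}\label{eq:ses}
 0\to \cK_{\le m}\otimes N_n\to\cK\otimes N_n\to (\cK/\cK_{\le m})\otimes N_n\to0\,.
\end{equation}
By \eqref{eq:trunc}, the first term has direct image $\det\cA^\vee\otimes S^m(\cA^\vee)$. Since $\omega_\pi\cong\det A^{0\vee}(-a)$, the last term consists of the bundles $\wedge^iA^1(i-n)\otimes\omega_\pi$ in degree $i-b$, for $0\le i\le n+a-1$. By the self-duality of the Koszul complex, its dual with values in $\omega_\pi[a-1]$ is $\cK_{\le n+a-1}(n)[-d]$. So its direct image is $S^n\cA[d]$, by Grothendieck duality and \eqref{eq:trunc}. Hence, \eqref{eq:ses} gives a triangle as in \eqref{eq:EN}, with $\pi_*(N_{n\mid Z})$ in the middle.

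To identify the middle term, take $n\ge d$. Then the first term is zero. By \cite[Thm.\ 1.1]{Kru}, we have $I_n^RI_n\cong\id$. Lemma \ref{lem:kernels}(i) and the uniqueness of the kernel of the identity \cite[Thm.\ 5.14]{Huy} give $\pi_*(N_{n\mid Z})\cong\Delta_*\omega_M^{-1}$. Thus $Z\cong\Delta$ as schemes, and $N_{n\mid Z}\cong\omega_M^{-1}$ for $n\ge d$. Comparing two consecutive values of $n$ shows that $\reg(1)_{\mid Z}$ is trivial. So $N_{n\mid Z}\cong\omega_M^{-1}$ for all $n$.

For $n=d-1$, we have $N_n=\pi^*\det\cA^\vee$, and the first map is induced by $\reg_P\to\reg_Z$. Finally, $[\Delta]=\pi_*c_b(\pi^*A^1(1))=c_d(A^1-A^0)$.
\end{proof}

\subsection{Semi-Orthogonality}

From now on in this section, assume $\Ho^1(\reg_M)=0$. Then every line bundle on $M\times M$ is a box product. Since $\det\cA^\vee\otimes\pr_2^*\omega_M$ is trivial on $\Delta$, it is isomorphic to $L^{-1}\boxtimes L$ for a line bundle $L$ on $M$. This is the line bundle of Theorem \ref{thm:main}.

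We twist \eqref{eq:EN} by $\pr_2^*\omega_M$ and apply Lemma \ref{lem:kernels}. For $F\in\D(M)$, this gives a functorial exact triangle
\begin{equation}\label{eq:triangle}
 C_n(F)\to F\to I_n^RI_n(F)\to\quad\text{with}\quad C_n(F)=L\otimes\FM_{S^{d-1-n}(\cA^\vee)}(L^{-1}\otimes F)\,.
\end{equation}
Its first term lies in $L\otimes\cT_{d-1-n}$ and its last term in $\omega_M\otimes\cT_n^\vee$. The semi-orthogonality of these two categories, for all $n$ at once, comes down to the vanishing of one object.

\begin{lemma}\label{lem:vanish}
We have $I_{d-1}(L)=0$, and $\reg_M$ is exceptional.
\end{lemma}

\begin{proof}
Write $I=I_{d-1}$ and $W=\Ho^*(\reg_M)$. For $n=d-1$, the first map of \eqref{eq:triangle} is induced by the restriction $L^{-1}\boxtimes L\to\reg_\Delta$. So it is the evaluation $\Hom^*(L,F)\otimes L\to F$, up to a non-zero scalar. For $F=L$, we get an exact triangle
\[
 W\otimes L\to L\to I^RI(L)\to\,.
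\]
Applying $\Hom(L,-)$ gives an exact sequence
\[
 W^0\otimes W^0\to W^0\to\Hom\bigl(I(L),I(L)\bigr)\to (W\otimes W)^1\,.
\]
The first map is surjective, and the last term vanishes because $W^1=0$. Hence, the identity of $I(L)$ is zero, which means $I(L)=0$. Now the triangle gives $W\otimes L\cong L$, so $W=\IC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\cN=L\otimes\cT_{d-1-n}$ and $\cB=\omega_M\otimes\cT_n^\vee$. By Lemmas \ref{lem:vanish} and \ref{lem:ker}, all objects of $L\otimes\cT_{d-1}$ have vanishing cohomology. As $\cN\otimes\cT_n\subset L\otimes\cT_{d-1}$, Lemma \ref{lem:ker} gives $\cN\subset\ker I_n={}^\perp\cB$. Together with \eqref{eq:triangle}, this proves
\[
 \D(M)=\langle\cB,\cN\rangle\,.
\]
In particular, $\cN=\ker I_n$. Part (i) follows by \eqref{eq:rotate}.

We now know that \eqref{eq:triangle} is the decomposition triangle of $F$. Hence, the natural map $F\to I_n^RI_n(F)$ is an isomorphism for $F\in\cB$. As $I_n^R$ takes values in $\cB$, it is right adjoint to the restriction of $I_n$ to $\cB$. So this restriction is fully faithful.

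Let $F,F'\in\cT_n^\vee={}^\perp\cN$, and let $F\to\overline F$ and $F'\to\overline F{}'$ be the projections to $\cB$. Their cones lie in $\cN$, so $I_n$ turns both maps into isomorphisms. We obtain
\[
 \Hom(F,F')\cong\Hom(F,\overline F{}')\cong\Hom(\overline F,\overline F{}')\cong\Hom\bigl(I_n(F),I_n(F')\bigr)\,,
\]
and the composition is the map induced by $I_n$. This proves (ii).

By \eqref{eq:left}, the functor $T_n\colon\D_{\sym_n}(X^n)\to\cT_n$ has the left adjoint $F\mapsto I_n(F^\vee)^\vee$. It is fully faithful by (ii). Taking $\cS_n$ to be its image gives (iii).
\end{proof}

\begin{remark}\label{rem:projector}
Let $F\in\cT_n$. Applying Grothendieck duality to the isomorphism $I_n^RI_n(\omega_M\otimes F^\vee)\cong\omega_M\otimes F^\vee$ gives $\FM_{S^n(\cA^\vee)}(F)\cong F$.
\end{remark}

\section{Examples}\label{sect:examples}

In practice, the hypothesis on $M$ can be checked on $X$.

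\begin{lemma}\label{lem:even}
If $X$ has no odd rational cohomology, then $\Ho^1(\reg_M)=0$.
\end{lemma}

\begin{proof}
By Grothendieck--Riemann--Roch, all K\"unneth components of $\ch(\cA)$ have even degree in both factors. The same is then true of $[\Delta]=c_d(-\cA)$. So $M$ has no odd rational cohomology.
\end{proof}

\subsection{Projective Spaces}

For a strong exceptional pair $(E_0,E_1)$, the cone of the universal map $\reg(-1)\boxtimes E_0\to\reg\boxtimes E_1$ is a family over $M=\IP^d$ which satisfies \eqref{eq:cond}; see \cite[Sect.\ 4.3]{Kru}. Here, $\cT_n$ is generated by $\reg(-n),\dots,\reg$, and $L=\reg(-1)$. Theorem \ref{thm:main}(i) becomes Beilinson's decomposition
\[
 \D(\IP^d)=\bigl\langle\,\langle\reg(n-d),\dots,\reg(-1)\rangle\,,\ \langle\reg,\dots,\reg(n)\rangle\,\bigr\rangle\,.
\]

\subsection{Sheaves on Surfaces}

A smooth projective fine moduli space of stable sheaves on a surface $X$ satisfies \eqref{eq:cond} if and only if $\Hom(\cU_t,\cU_s\otimes\omega_X)=0$ for all $s,t\in M$. This holds on del Pezzo surfaces for sheaves with positive-dimensional support, and on Enriques surfaces in odd rank; see \cite[Sect.\ 4.4]{Kru}. It also holds for the ideal sheaves parametrised by $X^{[m]}$ whenever $p_g=q=0$, since $\Hom(\mathcal I_Z,\mathcal I_{Z'}\otimes\omega_X)\subset\Ho^0(\omega_X)$. By Lemma \ref{lem:even}, Theorems \ref{thm:main} and \ref{thm:ring} apply in all these cases. The integral statement of Theorem \ref{thm:ring} applies if $X$ is rational.

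\subsection{Quiver Moduli}

Let $M$ be a fine projective moduli space of stable representations of an acyclic quiver $Q$. By \cite[Thm.\ 5.8]{Orl}, there is a fully faithful dg functor $\D(Q)\to\D(X)$ for some iterated projective bundle $X$. Since the path algebra is hereditary, the image of the universal representation satisfies \eqref{eq:cond}. So Theorem \ref{thm:main} and all parts of Theorem \ref{thm:ring} apply. The category $\cT_n$ is generated by the $n$-fold tensor products of the universal bundles. No assumption on the codimension of the unstable locus is needed.

\subsection{Finer Decompositions}

Decompositions for different values of $n$ can be combined.

\begin{cor}
In the situation of Theorem \ref{thm:main}, assume that $\cT_a$ contains a line bundle $N$ for some $a\ge1$. Then there is a semi-orthogonal decomposition
\[
 \D(M)=\langle\cH_0,\dots,\cH_{\lfloor d/a\rfloor}\rangle\quad\text{with}\quad\dim\K(\cH_j)=\sum_{i=ja}^{ja+a-1}b_{2i}(M)\,.
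\]
\end{cor}

\begin{proof}
The categories $N^{-j}\otimes\cT_{ja+a-1}$ form an increasing chain. They are admissible by Theorem \ref{thm:main}, and the one with $j=\lfloor d/a\rfloor$ is $\D(M)$. The dimensions are given by Theorem \ref{thm:ring}.
\end{proof}

One can take for $N$ the determinant of a tautological vector bundle of rank $a$. For a quiver moduli space whose dimension vector has an entry equal to $1$, we get one component for each cohomology group $\Ho^{2j}(M)$.

\section{Hilbert Schemes inside Moduli Spaces of Sheaves}\label{sect:surfaces}

By Theorem \ref{thm:main}(iii), the functor $T_n$ is fully faithful as soon as it kills no non-zero object. So we do not have to compute any cohomology on $M$, and it suffices to exhibit enough subfamilies.

\begin{prop}\label{prop:conservative}
Let $\cU$ be a flat family of sheaves. Assume that, for all distinct points $y_1,\dots,y_s\in X$ with $s\le n$, there is a sheaf $E$ on $X$ such that
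\begin{enumerate}
\item the fibres $W_i=E/\mathfrak m_{y_i}E$ have dimension at least $2n$, and
\item the kernel of every surjection $E\to\bigoplus_{i=1}^s\reg_{y_i}^{\oplus n}$ is isomorphic to some $\cU_t$.
\end{enumerate}
Then $\ker T_n=0$.
\end{prop}

\begin{proof}
Let $T_n(G)=0$. We show that the derived fibre of $G$ at every point $x\in X^n$ vanishes. After a permutation, $x$ consists of $n_1$ copies of a point $y_1$, followed by $n_2$ copies of $y_2$, and so on, with $y_1,\dots,y_s$ distinct. Choose $E$ as in the statement. Let $B$ be the product of the Grassmannians of $n$-dimensional quotients of the $W_i$, with universal quotient bundles $Q_i$. On $B\times X$, consider the complex
\[
 \cE=\Bigl[\reg_B\boxtimes E\to\bigoplus_{i=1}^sQ_i\boxtimes\reg_{y_i}\Bigr]
\]
in degrees $0$ and $1$. By (ii), each of its derived fibres over $B$ is some $\cU_t$. Hence, every derived fibre of
\[
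 \Phi:=\bigl(\pr_{B*}(\cE^{\lhd n}\otimes\pr_{X^n}^*G)\bigr)^{\sym_n}\in\D(B)
\]
is a derived fibre of $T_n(G)$. So $\Phi=0$.

The stupid filtration of $\cE$ induces a finite filtration of $\Phi$. The sum of its graded pieces is
\[
 \bigoplus_{k_0+\dots+k_s=n}\bigl(\Gamma_{\mathbf k}\otimes Q_1^{\otimes k_1}\otimes\dots\otimes Q_s^{\otimes k_s}\bigr)^{\sym_{k_1}\times\dots\times\sym_{k_s}}\,,
\]
where
\[
 \Gamma_{\mathbf k}=\Ho^*\Bigl(X^n,G\otimes\bigl(E^{\boxtimes k_0}\boxtimes(\reg_{y_1}[-1])^{\boxtimes k_1}\boxtimes\dots\boxtimes(\reg_{y_s}[-1])^{\boxtimes k_s}\bigr)\Bigr)^{\sym_{k_0}}\,.
\]
By Schur--Weyl duality, this sum equals $\bigoplus_\lambda\Gamma_\lambda\otimes Q_\lambda$ with $Q_\lambda=\Sigma^{\lambda_1}Q_1\otimes\dots\otimes\Sigma^{\lambda_s}Q_s$. Here, $\lambda$ runs once through the tuples of partitions with $\sum|\lambda_i|\le n$, and the $\Gamma_\lambda$ are the multiplicity spaces of the irreducible representations in the $\Gamma_{\mathbf k}$.

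By (i), each $\lambda_i$ has at most $n$ rows and at most $\dim W_i-n$ columns. So the $Q_\lambda$ are distinct members of Kapranov's exceptional collection on $B$; see \cite{Kap}. Suppose that some $\Gamma_\lambda$ is non-zero, and take the last such $\lambda$ in the order of this collection. Then $\Hom^*(Q_\lambda,\Phi)\cong\Gamma_\lambda\ne0$, a contradiction. Hence, all $\Gamma_{\mathbf k}$ vanish. For $\mathbf k=(0,n_1,\dots,n_s)$, this space is a shift of the derived fibre of $G$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
By Lemma \ref{lem:even}, Theorem \ref{thm:main} applies. It remains to construct the sheaves $E$ of Proposition \ref{prop:conservative}.

In case (i), let $r=\rk E_0$ and trivialise $E_0$ near each $y_i$. The subsheaf $\mathfrak m_{y_i}^{2n-1}\oplus\reg^{r-1}$ has colength $n(2n-1)$, and its fibre at $y_i$ has dimension $2n+r-1$. We have $sn(2n-1)\le m-sn$ because $2sn^2\le m$. So, after further modifications away from the $y_i$, we obtain a subsheaf $E\subset E_0$ of colength $m-sn$ with these stalks. The kernels in question have colength $m$ in $E_0$.

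In case (ii), let $\widetilde X$ be the blow-up of $X$ in the $y_i$, with exceptional curves $e_i$. The ideal $\prod\mathfrak m_{y_i}^{2n}$ is globally generated after twisting by $2n^2H$. Hence, $kH-2n\sum e_i$ is very ample on $\widetilde X$. Choose a smooth connected curve $C$ in this linear system, and let $E$ be the push-forward to $X$ of a line bundle on $C$. Its fibre at $y_i$ has dimension $C\cdot e_i=2n$. The kernels in question are torsion-free of rank one on an integral curve in $|kH|$, hence stable. For a suitable degree of the line bundle, they have the required Euler characteristic.
\end{proof}

Applying Theorem \ref{thm:hilb} to induced objects computes the extension groups between tensor products of tautological complexes.

\begin{cor}
In the situation of Theorem \ref{thm:hilb}, we have for all $F_i,F_i'\in\D(X)$
\[
 \Hom^*_M\Bigl(\bigotimes_{i=1}^nT(F_i),\bigotimes_{i=1}^nT(F_i')\Bigr)\cong\bigoplus_{w\in\sym_n}\bigotimes_{i=1}^n\Hom^*_X(F_i,F'_{w(i)})\,.
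\]
\end{cor}

\section{Proof of Theorem \ref{thm:ring}}\label{sect:ring}

We keep the assumptions of Theorem \ref{thm:main} and write $H=\Ho^*(M,\IQ)$. For $x\in H$, let $x_{[j]}$ be its component in $H^{2j}\oplus H^{2j+1}$. Since $H^1=0$, we have $x_{[0]}\in\IQ$. For $k\ge0$, set $\psi^kx=\sum_jk^jx_{[j]}$, so that $\psi^0x=x_{[0]}$.

Write $\ch(\cU)=\sum_av_a\otimes e_a$ for a homogeneous basis $(e_a)$ of $\Ho^*(X,\IQ)$. Each $v_a$ is even or odd. Let $V\subset H$ be the span of the $v_a$, and define
\[
 V_n:=\mathrm{span}\bigl\{\psi^{k_1}w_1\cdots\psi^{k_s}w_s\ \big|\ w_i\in V,\ k_i\ge1,\ k_1+\dots+k_s=n\bigr\}\subset H\,.
\]
Thus $V_0=\IQ$, $V_1=V$, and $V_m\cdot V_n\subset V_{m+n}$. We bound the dimension of $V_n$ from above using Lemma \ref{lem:vanish}, and from below using the class of the diagonal.

\subsection{The Upper Bound}

\begin{lemma}\label{lem:upper}
\begin{enumerate}
\item For $0\le n<d$, we have $\dim V_n+\dim V_{d-1-n}\le\dim H$.
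\item For $n\ge0$, we have $\K(\cT_n)\subset V_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi^k$ denote the Adams operations in $K$-theory. We have
\begin{equation}\label{eq:Adams}
 \ch(\Psi^k\cU)=\sum_ak^{\lceil(\deg e_a)/2\rceil}\,\psi^kv_a\otimes e_a\,.
\end{equation}
Let $k_1+\dots+k_s=d-1$. Restricting $I_{d-1}(L)=0$ to a partial diagonal $X^s\subset X^{d-1}$ gives
\[
 \pr_{X^s*}\bigl(L\otimes(\cU^{\otimes k_1}\boxtimes_M\dots\boxtimes_M\cU^{\otimes k_s})\bigr)=0\,.
\]
The class $\Psi^k\cU$ is a linear combination of direct summands of $\cU^{\otimes k}$. So the same vanishing holds in $K$-theory with $\Psi^{k_i}\cU$ in place of $\cU^{\otimes k_i}$. By Grothendieck--Riemann--Roch and \eqref{eq:Adams}, the functional $x\mapsto\int_M\td(M)\ch(L)\,x$ vanishes on $V_{d-1}$. Hence, $V_n$ and $V_{d-1-n}$ are orthogonal for a non-degenerate pairing on $H$. This gives (i).

By \eqref{eq:Adual}, we have
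\begin{equation}\label{eq:chA}
 \ch(\cA^\vee)\in H\otimes V\,,
\end{equation}
and therefore $\ch(\Psi^k\cA^\vee)\in H\otimes\psi^kV$. By Newton's identities, $[S^n(\cA^\vee)]$ is a weighted homogeneous polynomial of degree $n$ in the $\Psi^k\cA^\vee$. So $\ch(S^n(\cA^\vee))\in H\otimes V_n$, and (ii) follows from Remark \ref{rem:projector}.
\end{proof}

\subsection{The Lower Bound}

Since $\reg_M\in\cT_d=\D(M)$, we have $1\in V_d$. Hence, there is an even class $u\in V$ with $u_{[0]}=1$. Set $c=u_{[1]}\in H^2$.

\begin{lemma}\label{lem:generate}
The algebra $H$ is generated by the classes $(ve^{-c})_{[k]}$ with $k\ge1$ and $v\in V$ even or odd.
\end{lemma}

\begin{proof}
This is the argument of \cite{ES} and \cite{Bea}. By Proposition \ref{prop:EN}, we have $[\Delta]=\pm c_d(-\cA^\vee)$. The $d$-th Chern class of a $K$-theory class of rank $d-1$ does not change under twisting by a line bundle, nor under a formal twist by a rational class of degree two. So $[\Delta]$ is a polynomial in the homogeneous components of $\ch(\cA^\vee)\cdot(1\otimes e^{-c})$. By \eqref{eq:chA}, it lies in $H\otimes H'$, where $H'$ is the subalgebra generated by the given classes. As $[\Delta]$ acts as the identity on $H$, we get $H'=H$.
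\end{proof}

\begin{lemma}\label{lem:leading}
Let $v\in V$ be even or odd, and let $k\ge1$. Then
\[
 \delta_k(v):=\sum_{j=0}^k\binom kj(-u)^{k-j}\,\psi^jv
\]
lies in $V_k$, and $\delta_k(v)=k!\,(ve^{-c})_{[k]}+\text{terms of higher degree}$.
\end{lemma}

\begin{proof}
Each summand lies in $V_k$. For $j=0$, this uses $\psi^0v\in\IQ$. The class $u^{-k}\delta_k(v)$ is the $k$-th finite difference at $j=0$ of the function
\[
 j\mapsto u^{-j}\psi^jv=\exp(-j\log u)\sum_ij^iv_{[i]}\,.
\]
The $[i]$-component of this function is a polynomial in $j$ of degree at most $i$, and its coefficient of $j^i$ is $(ve^{-c})_{[i]}$. So the $k$-th difference has zero $[i]$-component for $i<k$, and its $[k]$-component is $k!\,(ve^{-c})_{[k]}$.
\end{proof}

\begin{prop}\label{prop:Vn}
The odd part of $H$ vanishes. For every $n\ge0$, the projection $V_n\to H^{\le2n}$ is an isomorphism, and $V_n=\K(\cT_n)$.
\end{prop}

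\begin{proof}
Consider a monomial $\prod_i(w_ie^{-c})_{[k_i]}$ of cohomological degree at most $2n+1$, where each $w_i\in V$ is even or odd. Then $k=\sum k_i\le n$. By Lemma \ref{lem:leading}, the monomial agrees with $u^{n-k}\prod_i\delta_{k_i}(w_i)\in V_n$, up to a non-zero factor and terms of higher degree. So Lemma \ref{lem:generate} shows that $V_n\to H^{\le2n+1}$ is surjective. For $0\le n<d$, Poincar\'e duality now gives
\[
 \dim V_n+\dim V_{d-1-n}\ge\dim H^{\le2n+1}+\dim H^{\le2d-2n-1}=\dim H+b_{2n+1}(M)\,.
\]
By Lemma \ref{lem:upper}(i), we conclude that $b_{2n+1}(M)=0$ and $V_n\cong H^{\le2n}$. For $n\ge d$, surjectivity already gives $V_n=H$.

Next, we show that $V=\K(\cT_1)$. Since $\Ho^2(\reg_M)=0$, the Lefschetz theorems show that $H^{\ge2d-2}$ is spanned by algebraic classes. Let $\Pi$ be the endomorphism of $H$ induced by $I_1^RI_1$. For $x\in H^{\ge2d-2}$, the triangle \eqref{eq:triangle} gives
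\[
 \Pi x\in\K(\omega_M\otimes\cT_1^\vee)\quad,\quad x-\Pi x\in\K(\ker I_1)\,.
\]
If $\Pi x=0$, then Grothendieck--Riemann--Roch gives $\int_M\td(M)\,x\,v=0$ for all $v\in V$. As $V$ surjects onto $H^{\le2}$, this forces $x=0$. Hence, $\dim\K(\cT_1)\ge\dim H^{\ge2d-2}=\dim V$. By Lemma \ref{lem:upper}(ii), we get $V=\K(\cT_1)$.

For $F\in\cT_1$, the class $\Psi^kF$ is a linear combination of summands of $F^{\otimes k}\in\cT_k$. So $V_n\subset\K(\cT_n)$ for all $n$, and the other inclusion is Lemma \ref{lem:upper}(ii).
\end{proof}

\subsection{The Ring Isomorphism}

Let $\Lambda$ be the polynomial algebra over $\IQ$ on symbols $p_k(v)$ of degree $k\ge1$, linear in $v\in V$. Set $p_0(v)=v_{[0]}\in\IQ$. We define two homomorphisms of graded algebras
\begin{align*}
 \kappa&\colon\Lambda\to\bigoplus_{n\ge0}V_n\,,& p_k(v)&\mapsto\psi^kv\,,\\
 \eta&\colon\Lambda\to H[z]\,,& p_k(v)&\mapsto\sum_{j=0}^k\binom kj\,j!\,v_{[j]}\,z^{k-j}\,.
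\end{align*}
If $v=\ch(F)$ has Chern roots $\sigma_i$, then $p_k(v)$ is sent to $\sum e^{k\sigma_i}$ and to $\sum(z+\sigma_i)^k$, respectively.

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Part (i) is the equality $H=V_d=\K(\cT_d)$.

For (ii), let $\Lambda^0\subset\Lambda$ be the graded subalgebra generated by the elements
\[
 q_k(v)=\sum_{j=0}^k\binom kj(-p_1(u))^{k-j}\,p_j(v)\,.
\]
Together with $p_1(u)$, it generates $\Lambda$. We have
\[
 \eta(p_1(u))=z+c\quad,\quad\eta(q_k(v))=k!\,(ve^{-c})_{[k]}\quad,\quad\kappa(q_k(v))=\delta_k(v)\,.
\]
So $\eta$ is surjective by Lemma \ref{lem:generate}. Since the powers of $z+c$ form a basis of $H[z]$ over $H$, the ideal $J=\ker\eta$ is generated by $J\cap\Lambda^0$.

Let $f\in J\cap\Lambda^0$ be homogeneous of degree $k$. By Lemma \ref{lem:leading}, the class $\kappa(f)\in V_k$ has no components of cohomological degree at most $2k$. So $\kappa(f)=0$ by Proposition \ref{prop:Vn}. Hence, $\kappa$ induces a surjection $H[z]\to\bigoplus V_n=\bigoplus\K(\cT_n)$. In degree $n$, both sides have dimension $\dim H^{\le2n}$, so it is an isomorphism. The formula for $[\wedge^kF]$ follows from Newton's identities, its right-hand side being the $k$-th elementary symmetric function of the $z+\sigma_i$.

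For (iii), let $E_1,\dots,E_l$ be a full exceptional collection on $X$, and set $x_i=[T(E_i)]$. The resulting decomposition of the diagonal of $X$, together with \eqref{eq:Adual}, gives $[\cA^\vee]=\sum_iy_i\boxtimes x_i$ for some $y_i\in K_0(M)$. By the Cauchy formula, $[S^n(\cA^\vee)]$ is a sum of box products whose second factors are monomials of weighted degree $n$ in the classes $\wedge^kx_i$. By Remark \ref{rem:projector}, these monomials generate $K_0(\cT_n)$. Taking $n=d$, we also see that numerically trivial classes in $K_0(M)$ vanish. So $\ch$ is injective on $K_0(M)$, and on its direct summands $K_0(\cT_n)$.

The ranks of the $x_i$ have no common prime divisor $p$. Otherwise, $p$ would divide the rank of $\wedge^kx_i$ whenever $p\nmid k$. It would then divide the rank of every class in $K_0(\cT_n)$ whenever $p\nmid n$, which is impossible for $n\ge d$. So we may choose $u=\ch(x_0)$ for an integral combination $x_0$ of the $x_i$. Set $N=\det x_0$.

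As in Lemma \ref{lem:generate}, we have $[\Delta]=\pm c_d\bigl(-\sum_iy_i\boxtimes(x_i\otimes N^{-1})\bigr)$. This is an integral combination of box products whose second factors are monomials in the Chern classes of the $x_i\otimes N^{-1}$. Hence, $\Ho^*(M,\IZ)$ is torsion-free and generated by these Chern classes. They are integral polynomials in $z+c$ and the images of the $\wedge^kx_i$, and $z+c$ is the image of $x_0$. So the isomorphism of (ii) maps $\bigoplus K_0(\cT_n)$ onto $\Ho^*(M,\IZ)[z]$.

Finally, invert the corresponding elements $x_0$ and $z+c$ of degree one, and take the parts of degree zero. On the one side we get $K_0(M)$, because $x_0$ is a unit in $K_0(M)$ and $\cT_n=\D(M)$ for $n\ge d$. On the other side we get $\bigoplus_j\Ho^{2j}(M,\IZ)\,(z+c)^{-j}\cong\Ho^*(M,\IZ)$.
\end{proof}

\subsection{The Virasoro Operators}

The equality $\ker\kappa=\ker\eta$ says that the tautological relations survive a non-linear change of the Chern roots. For $j\ge-1$, let $R_j$ be the derivation of $\Lambda$ with $R_jp_k(v)=kp_{k+j}(v)$. These satisfy $[R_i,R_j]=(j-i)R_{i+j}$. For quivers and for several del Pezzo surfaces, the next statement is due to Lim and Moreira \cite{LM}, whose proof rests on wall-crossing.

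\begin{cor}
The ideal $J$ of tautological relations is preserved by all $R_j$ with $j\ge-1$.
\end{cor}

\begin{proof}
Let $\xi\colon\Lambda\to H$ be the specialisation of $\eta$ at $z=0$. Then $\eta=\xi\circ\exp(zR_{-1})$. So $J$ is preserved by $R_{-1}$ and $R_0$, and an element $h$ lies in $J$ as soon as $\xi(h)=0$ and $R_{-1}h\in J$.

For a power series $g=\sum g_k\sigma^k$, write $p[g](v)=\sum g_kp_k(v)$ in the completion of $\Lambda$. Then $R_j$ acts on $g$ as $\sigma^{j+1}\partial_\sigma$. The substitution $\sigma\mapsto e^\sigma-1$ induces the automorphism
\[
 \gamma=\exp\bigl(\tfrac12R_1-\tfrac1{12}R_2+\cdots\bigr)\,.
\]
On homogeneous elements, $\kappa=\xi\circ\gamma\circ\exp(R_{-1})$.

Let $f\in J\cap\Lambda^0$ be homogeneous. As $R_{-1}$ kills the $q_k(v)$, we have $R_{-1}f=0$. Hence, $\xi(\gamma f)=\kappa(f)=0$. Separating degrees gives
\[
 \xi(R_1f)=0\quad,\quad\xi\bigl(\tfrac18R_1^2f-\tfrac1{12}R_2f\bigr)=0\,.
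\]
Since $R_{-1}R_1f=2R_0f\in J$, we get $R_1f\in J$. These elements $f$ generate $J$, so $R_1J\subset J$. It follows that $\xi(R_2f)=0$. Since $R_{-1}R_2f=3R_1f\in J$, we also get $R_2J\subset J$. The remaining $R_j$ are multiples of iterated commutators of $R_1$ and $R_2$.
\end{proof}

\end{document}
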